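\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lw}{\operatorname{lw}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Wild $z$-automorphisms do not lift]
{A short proof that wild $z$-automorphisms do not lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent $\mathbf{Abstract.}$\ A short self-contained proof is given of
the theorem of Belov-Kanel and Yu that, over any field $F$, no wild
$F[z]$-automorphism of $F[x,y,z]$ is induced by an automorphism of
$F\langle x,y,z\rangle$ fixing $z$. The proof applies the Euclidean
algorithm to a one-sided Jacobian matrix, and removes denominators by
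comparing the left and right versions of the result. No degree estimate
is needed.

\section{\bf Introduction and main results}

\noindent Let $F$ be any field. A {\it $z$-automorphism} of $F[x,y,z]$ or
of $F\langle x,y,z\rangle$ is an $F$-automorphism fixing $z$. It is written
$(f,g)$, where $f,g$ are the images of $x,y$, and these images are called
{\it $z$-coordinates}. A $z$-automorphism of $F[x,y,z]$ is {\it elementary}
if it also fixes $x$ or $y$, {\it tame} if it is a product of elementary
ones, and {\it wild} otherwise. Nagata \cite{N} showed that
$$\bigl(x-2y(y^2+xz)-(y^2+xz)^2z,\ \ y+(y^2+xz)z\bigr)$$
is wild in this sense. It remains wild when the elementary factors may move
$z$, by Shestakov and Umirbaev \cite{SU} in characteristic $0$ and by a
recent preprint of Kuroda \cite{K} in characteristic $p\ge 7$. Whether such
automorphisms lift to the free associative algebra was asked in \cite{UY}
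and \cite[Problem 2.6]{DY2}. For liftings which fix $z$, the answer is due
to Belov-Kanel and Yu \cite[Theorem 1.1]{BY}. We give a simpler proof of
their theorem.

\begin{theorem}\label{lifting}
Every $z$-automorphism of $F\langle x,y,z\rangle$ induces a tame
$z$-automorphism of $F[x,y,z]$. Equivalently, a wild $z$-automorphism of
$F[x,y,z]$ has no lifting to a $z$-automorphism of $F\langle x,y,z\rangle$.
\end{theorem}

\noindent As in \cite{BY}, this covers the Nagata automorphism and extends
to coordinates.

\begin{corollary}
No component of a wild $z$-automorphism $(f,g)$ of $F[x,y,z]$ is the
abelianization of a $z$-coordinate of $F\langle x,y,z\rangle$.
\end{corollary}

\begin{proof}
If $f$, say, were such an abelianization, Theorem \ref{lifting} would give
a tame $\tau$ with $\tau(x)=f$. Then $\tau^{-1}\circ(f,g)$ would fix $x$,
and $(f,g)$ would be tame.
\end{proof}

\noindent Throughout, $z$ has degree $0$. A {\it primitive linear form} is
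an element
$$\ell=\sum\alpha_{ij}z^ixz^j+\sum\beta_{ij}z^iyz^j
\qquad(\alpha_{ij},\beta_{ij}\in F)$$
such that $\alpha=\sum\alpha_{ij}z^it^j$ and $\beta=\sum\beta_{ij}z^it^j$
are coprime in $F[z,t]$. Theorem \ref{lifting} follows quickly from the
next statement, a version of \cite[Theorem 3.4]{BY} (see also
\cite[Section 2]{BY2}).

\begin{theorem}[on generators]\label{generators}
The group of $z$-automorphisms of $F\langle x,y,z\rangle$ is generated by
those of degree $1$ and those which fix a primitive linear form.
\end{theorem}

\noindent The only earlier proof of Theorem \ref{lifting} known to us is
that of \cite{BY}. It starts from a degree estimate for free products,
modelled on \cite{LY, MLY} and so resting on Bergman's lemmas. This
estimate is used to decompose automorphisms of $F(z)*_FF\langle x,y\rangle$.
A series of lemmas then follows the denominators through the decomposition,
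according as they stand to the left of, to the right of, or between the
variables.

Here the degree estimate is replaced by one comparison of leading words
(Lemma \ref{last}), and denominators need not be followed at all. We
construct a single degree-lowering step whose denominators stand only on
the right. The mirror construction gives the same step with denominators
only on the left. Hence it has none.

\begin{remark}
The proofs of both theorems quote no result from the literature, but
several ideas are borrowed. Lemmas \ref{reduced} and \ref{growth} adapt
Cohn's theorem on $GL_2$ of a free algebra and the degree argument behind
his standard form \cite{C}. Wright \cite{W} applied such a form to
commutative Jacobian matrices. Jacobian matrices with separate variables
for left and right multiplication by $z$ are used by Drensky and Yu
\cite{DY1}. One-sided Jacobian matrices come from Fox's calculus, and serve
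as obstructions to lifting in, for example, \cite{U}. The choice of weight
in Lemma \ref{last} imitates the homogenization of additive group actions
in \cite{DHM}, with noncommuting parameters.
\end{remark}

\section{\bf Proofs}

\noindent We work in the algebras
$$A=F\langle x,y,z\rangle\ \subset\ B=F(z)*_FF\langle x,y\rangle\ \subset\
B'=F(z)*_FF\langle x,y,w_1,w_2\rangle .$$
The letters $w_1,w_2$ are needed only in Lemma \ref{last}. Homomorphisms
defined on $B$ or $B'$ are understood to fix $F(z)$. Every $z$-automorphism
of $A$ extends to an automorphism of $B$.

\medskip

\noindent{\bf Words and coefficients.}
A {\it word} is a word in $x,y,w_1,w_2$, and $1$ is the empty word.
Identify $R_n=F(z)^{\otimes(n+1)}$, the tensor power over $F$, with the
ring of those fractions in $F(z_0,\dots,z_n)$ which admit a denominator
$d_0(z_0)\cdots d_n(z_n)$. For $c\in R_n$ and $v_1,\dots,v_n\in B'$ define
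$c[v_1,\dots,v_n]$, linearly in $c$, by
$$(c_0\otimes\dots\otimes c_n)[v_1,\dots,v_n]=c_0v_1c_1\cdots v_nc_n .$$
A word inside the brackets stands for the list of its letters. Each
$v\in B'$ is uniquely a finite sum $\sum c_\omega[\omega]$ with
$c_\omega\in R_{|\omega|}$, and word length defines the degree. An element
of $B$ lies in $A$ exactly when all its coefficients $c_\omega$ are
polynomials. Let $I\subset B'$ be the ideal of elements without constant
term, that is, those in which the empty word does not occur.

An {\it order} means a total order on words preserved by multiplication on
either side, for instance the degree-lexicographic order. The leading word
$\lw(v)$ is the greatest word occurring in $v$, and $\lw(0)$ is taken to be
below all words. The leading word of a column is the greatest word
occurring in its entries. For nonzero $c\in R_n$ and nonzero
$v_1,\dots,v_n\in I$ we have
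\begin{equation}\label{product}
\lw\bigl(c[v_1,\dots,v_n]\bigr)=\lw(v_1)\cdots\lw(v_n).
\end{equation}
Indeed, let $a_i$ be the leading coefficient of $v_i$, and let $m_i$ be the
length of $\lw(v_1)\cdots\lw(v_i)$. No greater word can occur, and the word
on the right has coefficient
$$c(z_{m_0},z_{m_1},\dots,z_{m_n})\prod_{i=1}^n
a_i(z_{m_{i-1}},z_{m_{i-1}+1},\dots,z_{m_i}).$$
This is nonzero because $0=m_0<m_1<\dots<m_n$.

\medskip

\noindent{\bf Operators.}
Put $K=F(t)$. The ring $B'\otimes_FK$ acts on $I$ by
$$(b\otimes\kappa(t))\cdot v=b\,v\,\kappa(z).$$
Thus $t$ is right multiplication by $z$, and the linear form of Section 1
is $\ell=\alpha\cdot x+\beta\cdot y$. This ring has the subrings
$$K[z]\ \subset\ S=A\otimes_FK=K\langle x,y,z\rangle .$$
Since $R_n\otimes_FK\cong R_{n+1}$, an operator $q$ also has an expansion
in words, with coefficients $c_\omega\in R_{|\omega|+1}$, and
$q\cdot v=\sum c_\omega[\omega,v]$. By \eqref{product},
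\begin{equation}\label{action}
\lw(q\cdot v)=\lw(q)\lw(v)\qquad(q\ne0,\ \ 0\ne v\in I).
\end{equation}
A homomorphism $\varphi$ acts on operators by fixing $K$, and
$\varphi(q\cdot v)=\varphi(q)\cdot\varphi(v)$.

\medskip

\noindent{\bf Definition.}
Write $e(q)=\left(\begin{smallmatrix}1&q\\0&1\end{smallmatrix}\right)$.
A {\it reduced product} is a product
$$M=C_1e(q_1)C_2e(q_2)\cdots C_re(q_r),\qquad r\ge1,$$
in which the $q_i$ are nonzero operators without constant term, all $C_i$
lie in $GL_2(K[z])$, and none of $C_2,\dots,C_r$ is upper triangular.

\begin{lemma}[on reduced products]\label{reduced}
Every $J\in GL_2(S)\setminus GL_2(K[z])$ equals $MC$, where $M$ is a
reduced product with all $q_i\in S$, and $C\in GL_2(K[z])$.
\end{lemma}

\begin{proof}
In this proof only, count $z$ as a letter, and order the monomials of
$K\langle x,y,z\rangle$ by length and then lexicographically. Let $(a,b)$
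be the second row of $J$ and $(c,d)^T$ the first column of $J^{-1}$, so
that $ac+bd=0$. If $a,b\ne0$, then $c,d\ne0$, and the leading monomial of
one of $a,b$ is a prefix of that of the other. An elementary column
operation therefore lowers the leading monomial of one of $a,b$ and leaves
the other entry unchanged. After finitely many such operations, and
possibly a swap of columns, the matrix is upper triangular. Its diagonal
entries have one-sided inverses, so they lie in $K^*$.

Thus $GL_2(K)$ and the matrices $e(q)$ generate $GL_2(S)$. Splitting off
from each $q$ its part in $K[z]$, we can write
$J=C_1e(q_1)\cdots C_re(q_r)C$ with $C_i,C\in GL_2(K[z])$ and all $q_i$
without constant term. Take $r$ minimal; then $r\ge1$ and all $q_i\ne0$.
If some $C_i$ with $i\ge2$ were upper triangular, we would have
$e(q_{i-1})C_ie(q_i)=C_ie(\kappa q_{i-1}+q_i)$ with $\kappa\in K^*$,
contrary to minimality.
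\end{proof}

\begin{lemma}[on growth]\label{growth}
Let $M$ be a reduced product, and fix an order in which $\lw(q_i)\succ1$
for all $i$. Let $v_1,v_2\in I$ and $p=v_1+q_r\cdot v_2$. If
$\lw(p)\succ\lw(v_2)$, then the column $M\cdot(v_1,v_2)^T$ has leading word
$$\lw(q_1)\cdots\lw(q_{r-1})\lw(p).$$
\end{lemma}

\begin{proof}
Put $(u_1,u_2)^T=C_r\cdot(p,v_2)^T$. The first column of $C_r$ is nonzero,
so by \eqref{action} the leading word of $(u_1,u_2)^T$ is $\lw(p)$. This
settles the case $r=1$. If $r>1$, the lower left entry of $C_r$ is nonzero,
so $\lw(u_2)=\lw(p)\succeq\lw(u_1)$. Hence
$$\lw(u_1+q_{r-1}\cdot u_2)=\lw(q_{r-1})\lw(p)\succ\lw(u_2),$$
and induction on $r$ applies.
\end{proof}

\noindent The next lemma is the main point.

\begin{lemma}[on the last factor]\label{last}
Let $M$ be a reduced product with all $q_i\in B\otimes_FK$, and let
$(P,Q)^T=M\cdot(x,y)^T$. If $(P,Q)$ is an automorphism of $B$, then the
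letter $x$ does not occur in $q_r$.
\end{lemma}

\begin{proof}
Define a homomorphism $\eps\colon B\to B'$ by $\eps(P)=P+w_1$ and
$\eps(Q)=Q+w_2$. With $X=\eps(x)$ and $Y=\eps(y)$ we have
\begin{equation}\label{shift}
(P+w_1,\ Q+w_2)^T=\eps(M)\cdot(X,Y)^T.
\end{equation}
Call a word {\it marked} if it contains $w_1$ or $w_2$. Setting $w_1=w_2=0$
turns $\eps$ into the identity. So $X-x$, $Y-y$ and $\eps(q_i)-q_i$ involve
only marked words. In particular $X,Y\in I$, and $\eps(M)$ is a reduced
product. Setting $x=y=0$ turns $\eps$ into the injective map
$P\mapsto w_1$, $Q\mapsto w_2$. So some marked word does occur in $Y$.

Give $x,y$ weight $1$, and give $w_1,w_2$ the real weight $s$, possibly
negative, for which the heaviest marked word of $Y$ has weight exactly $1$.
Write $\wt(v)$ for the greatest weight of a word in $v$; thus $\wt(Y)=1$
and $\wt(X)\ge1$. Define two orders $\prec_+$ and $\prec_-$. Both compare
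weights first. Among words of equal weight, a word with more letters $w_j$
is greater for $\prec_+$ and smaller for $\prec_-$. Words that are still
tied have equal length and are compared lexicographically. By the choice of
$s$,
$$\lw_-(Y)=y,\qquad \lw_+(Y)\ \text{is marked}.$$

Suppose that $x$ occurs in $q_r$. Then
$U=q_r\cdot y=\sum c_\omega[\omega]$ has a word containing both $x$ and
$y$. The word $\xi=\lw_-(X)$ is $x$ or is marked, so it is not a power of
$y$. Hence the substitution $\omega(x,y)\mapsto\omega(\xi,y)$ is injective
on words: the first letter other than $y$ locates the first copy of $\xi$,
and so on. By \eqref{product}, the nonzero summands
$\eps(c_\omega[\omega])$ of $\eps(U)$ have the distinct $\prec_-$-leading
words $\omega(\xi,y)$. The greatest of these cannot cancel, and therefore
$$\wt(\eps(U))\ge\wt(X)+1.$$

Now use $\prec_+$. Each $\eps(q_i)$ contains the words of $q_i$, which have
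positive weight, so $\lw_+(\eps(q_i))\succ_+1$. By the last inequality,
$p=X+\eps(U)=X+\eps(q_r)\cdot Y$ satisfies
$$\lw_+(p)=\lw_+(\eps(q_r))\lw_+(Y)\succ_+\lw_+(Y).$$
By Lemma \ref{growth}, the right side of \eqref{shift} has leading word
$$\lw_+(\eps(q_1))\cdots\lw_+(\eps(q_r))\lw_+(Y).$$
This word is marked and has length at least $2$. But the only marked words
on the left side are $w_1$ and $w_2$, a contradiction.
\end{proof}

\begin{proposition}[on one-sided reduction]\label{reduction}
Let $\varphi=(f,g)$ be a $z$-automorphism of $A$ with $f,g\in I$ and
$n=\max(\deg f,\deg g)>1$. Then there are a primitive linear form
$\ell=\alpha\cdot x+\beta\cdot y$, an integer $k\ge2$, and elements
$h_1,h_2$, each of the form $c[\ell,\dots,\ell]$ with $c\in R_k$, such that
\begin{itemize}
\item[a)] $k\deg\varphi(\ell)=n$;
\item[b)] $\alpha\cdot h_1+\beta\cdot h_2=0$;
\item[c)] $\varphi(x+h_1)$ and $\varphi(y+h_2)$ have degree less than $n$;
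\item[d)] $h_1d(z),\ h_2d(z)\in A$ for some nonzero $d\in F[z]$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\varphi^{-1}=(P,Q)$. Since $\varphi$ induces the identity on
$A/(A\cap I)=F[z]$, it maps $A\cap I$ onto itself. Each monomial of
$A\cap I$ ends in exactly one of the monomials $xz^j$, $yz^j$. So $A\cap I$
is a free left $A[t]$-module with basis $x,y$. The map $\varphi^{-1}$ is a
semilinear bijection of this module, so $P,Q$ is another basis. Thus
$$(P,Q)^T=J\cdot(x,y)^T,\qquad J\in GL_2(A[t])\subset GL_2(S).$$
If $J$ were in $GL_2(K[z])$, applying $\varphi$ would give
$(f,g)^T=J^{-1}\cdot(x,y)^T$ and $n=1$. So $J=MC$ as in Lemma
\ref{reduced}. The entries of the second row $(\alpha,\beta)$ of $C$ are
coprime in $K[z]$. After moving a scalar in $K^*$ from $C$ to $C_1$, we may
assume that they are coprime elements of $F[z,t]$. Put
$(x',\ell)^T=C\cdot(x,y)^T$, so that
\begin{equation}\label{inverse}
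(P,Q)^T=M\cdot(x',\ell)^T.
\end{equation}
The pair $(x',\ell)$ is a graded automorphism of $B$, with inverse given by
$C^{-1}$. Hence Lemma \ref{last} applies with $x',\ell$ in place of $x,y$,
and gives
$$q_r\cdot\ell=\sum_{j=2}^kc_j[\ell,\dots,\ell],
\qquad c_j\in R_j,\quad c_k\ne0,\quad k\ge2.$$
Let $H=c_k[\ell,\dots,\ell]$ and $m=\deg\varphi(\ell)\ge1$.

Applying $\varphi$ to \eqref{inverse} yields
$(x,y)^T=\varphi(M)\cdot(\varphi(x'),\varphi(\ell))^T$, where $\varphi(M)$
is again a reduced product. The left side has degree $1$. So Lemma
\ref{growth}, for the degree-lexicographic order, forces
$$\deg\varphi(x'+q_r\cdot\ell)\le m.$$
By \eqref{product}, $\varphi(c_j[\ell,\dots,\ell])$ has degree $jm$
whenever $c_j\ne0$. It follows that $\deg\varphi(x'+H)<km$ and
$\deg\varphi(x')=km$. Now
$(\varphi(x'),\varphi(\ell))^T=C\cdot(f,g)^T$, and neither $C$ nor $C^{-1}$
raises degrees. So $n=km$, which is a).

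Define $(h_1,h_2)^T=C^{-1}\cdot(H,0)^T$. These elements have the required
form and satisfy b). The identity
$$(x+h_1,\ y+h_2)^T=C^{-1}\cdot(x'+H,\ \ell)^T$$
gives c). Finally, $(h_1,h_2)^T$ is the component of degree $k$ of
$C^{-1}\cdot(q_r\cdot\ell,0)^T$, whose entries lie in $S\cdot\ell$. Since
$\ell\in A$, clearing a common denominator $d(t)$ in $S$ gives d).
\end{proof}

\section{\bf Proofs of the main theorems}

\noindent{\bf Proof of Theorem \ref{generators}.}
Let $\varphi=(f,g)$ be a $z$-automorphism of $A$. We use induction on
$n=\max(\deg f,\deg g)$, the case $n=1$ being trivial. After composing with
a translation $(x+a(z),y+b(z))$, we may assume that $f,g\in I$. Take
$\ell,k,h_1,h_2$ from Proposition \ref{reduction}. We claim that
$h_1,h_2\in A$.

Let $\rho$ be the anti-automorphism of $B$ fixing $x$, $y$ and $F(z)$. It
preserves $A$ and degrees, and it interchanges left and right
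multiplication by $z$. Apply Proposition \ref{reduction} to
$\rho\varphi\rho$, and carry the result back by $\rho$. We obtain a
primitive linear form $\ell'=\alpha'\cdot x+\beta'\cdot y$, an integer
$k'\ge2$, and elements $h_1',h_2'$ of the form $c[\ell',\dots,\ell']$ with
$c\in R_{k'}$. They satisfy a) and c) for $\varphi$, and $d'(z)h_i'\in A$
for some nonzero $d'\in F[z]$.

Put $\Delta=\alpha\beta'-\alpha'\beta$. By a), both
$$\Delta\cdot f=\beta'\cdot\varphi(\ell)-\beta\cdot\varphi(\ell')
\quad\text{and}\quad
\Delta\cdot g=\alpha\cdot\varphi(\ell')-\alpha'\cdot\varphi(\ell)$$
have degree less than $n$. So $\Delta=0$ by \eqref{action}. Coprimality now
gives $\ell'\in F^*\ell$, and then a) gives $k'=k$. Hence
$h_i-h_i'=c[\ell,\dots,\ell]$ for some $c\in R_k$. If $c\ne0$, then
$\varphi(h_i-h_i')$ has degree $k\deg\varphi(\ell)=n$ by \eqref{product},
contrary to c). Thus $h_i=h_i'$.

Consequently each coefficient of $h_i$, in its expansion in words in $x,y$,
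becomes a polynomial when multiplied by $d(z_k)$, and also when multiplied
by $d'(z_0)$. These two polynomials are coprime, so the coefficient is
itself a polynomial. This proves the claim.

By b), the endomorphism $\theta=(x+h_1,y+h_2)$ of $B$ fixes $\ell$, and so
it fixes $h_1,h_2$. The same holds for $(x-h_1,y-h_2)$, which is therefore
its inverse. By the claim, both restrict to $A$. So $\theta$ is a
$z$-automorphism of $A$ fixing a primitive linear form. By c),
$\varphi\circ\theta$ has degree less than $n$, which completes the
induction.\qed

\medskip

\noindent{\bf Proof of Theorem \ref{lifting}.}
It suffices to show that each generator $\theta$ in Theorem
\ref{generators} has tame abelianization $\bar\theta$. If $\theta$ has
degree $1$, then $\bar\theta$ is affine over $F[z]$. It is tame because, by
the Euclidean algorithm, $GL_2(F[z])$ is generated by elementary and
diagonal matrices.

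Suppose that $\theta$ fixes a primitive linear form
$\alpha\cdot x+\beta\cdot y$. Then $\bar\theta$ fixes
$\bar\ell=\alpha(z,z)x+\beta(z,z)y$. This is nonzero, since $z-t$ does not
divide both $\alpha$ and $\beta$. The Euclidean algorithm gives a tame
linear $z$-automorphism $\lambda$ with $\lambda(\bar\ell)=d(z)y$, where
$d\ne0$. Then $\lambda\bar\theta\lambda^{-1}$ fixes $d(z)y$, and hence $y$.
It is therefore elementary, and $\bar\theta$ is tame.\qed

\end{document}
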